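\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[height=9in,width=6.5in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\UST}{\mathsf{UST}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\tcov}{\tau_{\mathrm{cov}}}
\newcommand{\notion}[1]{\textbf{\textit{#1}}}

\begin{document}

\title{A Short Proof of the Reverse Aldous--Broder Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Lyons, and Tang proved that the last-exit edges of a random walk on a finite connected graph, stopped at the cover time, form a uniform spanning tree. They compared last exits with first entrances by encoding paths as colored Eulerian multi-digraphs. We replace that construction by an induction of a few lines on the length of the walk. It rests on the fact that attaching two different leaves to a tree gives the same result in either order.
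\end{abstract}

\section{Introduction}

A \notion{network} is a finite connected graph $G=(V,E)$ with weights $w\colon E\to(0,\infty)$. Its \notion{uniform spanning tree} measure, $\UST(G)$, gives each spanning tree $t$ probability proportional to $w(t):=\prod_{e\in t}w(e)$. The \notion{network random walk} leaves each vertex along an edge chosen with probability proportional to its weight. Unit weights give the uniform measure and simple random walk.

Run the walk until its \notion{cover time} $\tcov$, the first time by which it has been at every vertex. For each vertex other than the initial one, keep the edge along which the walk first arrived there. The classical theorem of Aldous \cite{Aldous} and Broder \cite{Broder} states that, on every network and from every initial vertex, these edges form a tree with law $\UST(G)$; see also \cite[Section 4.4]{LP}.

Hayes and Moore asked in 2010 whether one may keep instead, for each vertex other than the final one, the edge along which the walk last departed \cite[p.~645]{MM}. Time reversal alone does not decide this, since a walk stopped at its cover time is usually no longer such a walk when read backward. The question was settled by Hu, Lyons, and Tang \cite{HLT}.

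\begin{theorem}[Hu--Lyons--Tang]\label{thm:main}
On every network $G$ and for every initial distribution, the last-exit edges of the network random walk stopped at $\tcov$ form a tree with law $\UST(G)$.
\end{theorem}

Our purpose is to give a simpler proof. Like the original one, it shows more: at every fixed time, the first-entrance and last-exit trees have the same law, jointly with the position of the walk.

The idea is as follows. The first-entrance tree grows by at most one leaf when a step is added at the \emph{end} of a path, and the last-exit tree does so when a step is added at the \emph{beginning}. If the two trees have the same law for shorter paths, then we may use both rules on either tree. Thus both laws are obtained from the law for the path without its first and last steps, by attaching the two endpoints in one order or in the other. If the endpoints differ, the order is irrelevant. If they coincide, we read the path backward.

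The only earlier proof of Theorem \ref{thm:main} known to us is that of \cite{HLT}. There a path is encoded as a balanced multi-digraph with ordered edges at each vertex, the possible encodings are characterized as in the BEST theorem, and all edges off one path in the tree are reversed. This yields a permutation of paths that exchanges the two trees, extending a result of Lawler \cite[Proposition 2.1]{Lawler} on loop erasure. The statement of our Lemma \ref{lem:main}, the plan of reducing to the Aldous--Broder theorem, and the reversal of closed paths all come from \cite{HLT}. The new ingredient is the induction, which makes the encoding, its characterization, and the permutation unnecessary. For other approaches to the first-entrance tree, valid also for nonreversible chains, see Fredes and Marckert \cite{FM} and Zheng \cite{Zheng}.

The Aldous--Broder theorem is the only outside result we use. Its standard proof is recalled in Section \ref{sec:AB}.

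\section{Proof of the Main Theorem}

As in \cite{HLT}, we take $G$ to be simple for ease of notation. We also assume $|V|\ge2$. Write $x\sim y$ for adjacency, $w(x):=\sum_{y\sim x}w(x,y)$, and $p(x,y):=w(x,y)/w(x)$ for $x\sim y$. Let $\P_x$ be the law of the walk $(X_n)_{n\ge0}$ started at $x$.

Let $\mcP_n^{x,y}$ be the set of paths $\gamma=(v_0,\dots,v_n)$ in $G$ with $v_0=x$ and $v_n=y$. The probability of such a path is
\begin{equation}\label{eq:p}
p(\gamma):=\prod_{i=0}^{n-1}p(v_i,v_{i+1})=\prod_{i=0}^{n-1}\frac{w(v_i,v_{i+1})}{w(v_i)}.
\end{equation}
The \notion{first-entrance tree} $F(\gamma)$ and the \notion{last-exit tree} $L(\gamma)$ are unrooted and unoriented. Both have vertex set $\{v_0,\dots,v_n\}$, and for $0\le i<n$ they take the edge $\{v_i,v_{i+1}\}$ whenever
\[
v_{i+1}\notin\{v_0,\dots,v_i\}\quad\text{(for $F$)},
\qquad
v_i\notin\{v_{i+1},\dots,v_n\}\quad\text{(for $L$)}.
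\]
Reversing $\gamma$ therefore exchanges $F(\gamma)$ and $L(\gamma)$. We abbreviate $F_n:=F(X_0,\dots,X_n)$ and $L_n:=L(X_0,\dots,X_n)$.

We first deduce the theorem from a statement about fixed times. The two facts needed for that statement are in Section \ref{sec:leaves}, and its proof is in Section \ref{sec:proof}.

\subsection{The Main Lemma and the Cover Time}

\begin{lemma}\label{lem:main}
For all $n\ge0$, all $x,y\in V$, and every subtree $t$ of $G$,
\begin{equation}\label{eq:main}
\P_x[F_n=t,\ X_n=y]=\P_x[L_n=t,\ X_n=y].
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It suffices to treat a fixed initial vertex $x$. Let $T$ stand for either $F$ or $L$. The vertex set of $T_n$ is the set of vertices visited by time $n$. Hence $\tcov=n+1$ exactly when $T_n$ contains all vertices but one and $X_{n+1}$ is the missing one. In that case $T_{n+1}$ is $T_n$ with $X_{n+1}$ attached as a leaf at $X_n$. So for every spanning tree $t$, the Markov property gives
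\[
\P_x[T_{\tcov}=t]=\sum_{n\ge0}\ \sum_{y\text{ a leaf of }t}\P_x[T_n=t-y,\ X_n=y']\,p(y',y),
\]
where $y'$ is the neighbor of $y$ in $t$. By Lemma \ref{lem:main}, the right-hand side is the same for $T=F$ and $T=L$. Thus $L_{\tcov}$ has the law of $F_{\tcov}$, which is $\UST(G)$ by the Aldous--Broder theorem.
\end{proof}

\subsection{The Attaching Operators $A_{u,v}$}\label{sec:leaves}

Suppose that $u\sim v$ and that $t$ is a subtree containing $u$. Define $A_{u,v}\,t$ to be $t$ if $v$ already belongs to $t$, and otherwise to be $t$ with the vertex $v$ and the edge $\{u,v\}$ added. By the definitions of $F$ and $L$, for $n\ge1$,
\begin{equation}\label{eq:grow}
F(v_0,\dots,v_n)=A_{v_{n-1},v_n}\,F(v_0,\dots,v_{n-1}),
\qquad
L(v_0,\dots,v_n)=A_{v_1,v_0}\,L(v_1,\dots,v_n).
\end{equation}
Next, if $t$ contains both $u$ and $v$, with $u\sim x$ and $v\sim y$, then
\begin{equation}\label{eq:commute}
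A_{v,y}A_{u,x}\,t=A_{u,x}A_{v,y}\,t\qquad\text{provided that }x\ne y.
\end{equation}
Indeed, attaching one of $x,y$ does not affect whether the other is present. Both sides therefore add $\{u,x\}$ to $t$ if $x\notin t$, add $\{v,y\}$ if $y\notin t$, and add no other edge.

\subsection{Proof of Lemma \ref{lem:main}}\label{sec:proof}

\begin{proof}
Form the linear combinations of trees
\[
f_n^{x,y}:=\sum_{\gamma\in\mcP_n^{x,y}}p(\gamma)\,F(\gamma),
\qquad
\ell_n^{x,y}:=\sum_{\gamma\in\mcP_n^{x,y}}p(\gamma)\,L(\gamma).
\]
The two sides of \eqref{eq:main} are the coefficients of $t$ in these formal sums, and every tree occurring in them contains $x$ and $y$. Extend the attaching operators linearly. Splitting off the last step or the first step and using \eqref{eq:grow}, we get, for $n\ge1$,
\begin{equation}\label{eq:rec}
f_n^{x,y}=\sum_{v\sim y}p(v,y)\,A_{v,y}\,f_{n-1}^{x,v},
\qquad
\ell_n^{x,y}=\sum_{u\sim x}p(x,u)\,A_{u,x}\,\ell_{n-1}^{u,y}.
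\end{equation}

We show by induction on $n$ that $f_n^{x,y}=\ell_n^{x,y}$ for all $x,y$. A path of length at most one has $F(\gamma)=L(\gamma)$, so let $n\ge2$.

If $x=y$, then reversal permutes $\mcP_n^{x,x}$, preserves $p(\gamma)$ by \eqref{eq:p}, and exchanges $F$ with $L$. Hence $f_n^{x,x}=\ell_n^{x,x}$.

If $x\ne y$, then in \eqref{eq:rec} we interchange $f_{n-1}$ and $\ell_{n-1}$, as the induction hypothesis allows, and apply \eqref{eq:rec} once more:
\begin{align*}
f_n^{x,y}&=\sum_{v\sim y}p(v,y)\,A_{v,y}\,\ell_{n-1}^{x,v}
=\sum_{u\sim x,\ v\sim y}p(x,u)\,p(v,y)\,A_{v,y}A_{u,x}\,\ell_{n-2}^{u,v},\\
\ell_n^{x,y}&=\sum_{u\sim x}p(x,u)\,A_{u,x}\,f_{n-1}^{u,y}
=\sum_{u\sim x,\ v\sim y}p(x,u)\,p(v,y)\,A_{u,x}A_{v,y}\,f_{n-2}^{u,v}.
\end{align*}
These are equal by \eqref{eq:commute} and the induction hypothesis for $n-2$.
\end{proof}

\section{Concluding Remarks}

\subsection{Crossing Numbers and Other Stopping Times}

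The same induction recovers the finer statement \cite[Lemma 2.1]{HLT}.

\begin{corollary}\label{cor:perm}
For all $n,x,y$, some permutation $\Phi$ of $\mcP_n^{x,y}$ satisfies $F=L\circ\Phi$ and preserves the number of crossings of each unoriented edge, the number of visits to each vertex, and the probability of each path.
\end{corollary}

\begin{proof}
Section \ref{sec:proof} used only that $p(\gamma)$ is a product over the steps of $\gamma$ and is unchanged when a closed path is reversed. The argument thus remains valid when $p(u,v)$ and $p(v,u)$ are both replaced by an indeterminate $z_{\{u,v\}}$, one for each edge. Compare the coefficients of $t\prod_e z_e^{m_e}$. Among the paths in $\mcP_n^{x,y}$ that cross each edge $e$ exactly $m_e$ times, as many have $F(\gamma)=t$ as have $L(\gamma)=t$. Matching these two sets arbitrarily, for each $t$ and $(m_e)$, defines $\Phi$. Every such path departs from a vertex $u$ exactly
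\[
\tfrac12\Bigl(\,\sum_{e\ni u}m_e+\mathbf 1_{\{u=x\}}-\mathbf 1_{\{u=y\}}\Bigr)
\]
times, so $\Phi$ also preserves the numbers of visits and, by \eqref{eq:p}, the probability.
\end{proof}

Let $\tau$ be an almost surely finite time such that, given $X_0$, each event $\{\tau=n\}$ is determined by the crossing numbers up to time $n$. Then $\Phi$ preserves these events, so $F_\tau$ and $L_\tau$ have the same law. By conditioning, $\tau$ may also depend on randomness independent of the walk. This covers the stopping times treated in \cite{HLT}, including hitting times and $\tcov\wedge n$.

\subsection{The Aldous--Broder Theorem}\label{sec:AB}

To keep the paper self-contained, we recall the classical argument \cite{Aldous,Broder}, which uses the tree-valued chain of Anantharam and Tsoucas \cite{AT}. Nothing in this subsection is new.

Given a spanning tree $t$ and vertices $y\sim z$, let $\{z,u\}$ be the first edge of the path in $t$ from $z$ to $y$. Let $t'$ be the spanning tree obtained by deleting $\{z,u\}$ and then adding $\{y,z\}$. The path in $t'$ from $z$ to $u$ begins with $\{z,y\}$, so $(t',z,u)$ determines $(t,y,z)$. Thus $(t,y,z)\mapsto(t',z,u)$ is a permutation of these triples, and
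\[
w(t)\,w(y)\,p(y,z)=w(t)\,w(y,z)=w(t')\,w(z,u).
\]
Summing over $u\sim z$ shows that the Markov chain moving from $(t,y)$ to $(t',z)$ with probability $p(y,z)$ has the stationary measure $w(t)w(y)$. Normalized, this is $\UST(G)\times\pi$, where $\pi(y)$ is proportional to $w(y)$.

Run this chain $(S_n,X_n)$ in stationarity, so that $X$ is a stationary network random walk, and orient $S_n$ toward $X_n$. A step from $y$ to $z$ gives $y$ the outgoing edge $(y,z)$, removes the outgoing edge of $z$, and changes no other. Hence $S_n=L_n$ for $n\ge\tcov$. Since also $F_n=F_{\tcov}$ for $n\ge\tcov$, reversibility of $X$ gives
\[
\pi(x)\,\P_x[F_{\tcov}=t]
=\lim_{n\to\infty}\P[F_n=t,\ X_0=x]
=\lim_{n\to\infty}\P[L_n=t,\ X_n=x]
=\pi(x)\,\UST(G)(t)
\]
for every vertex $x$ and spanning tree $t$, as required.

\end{document}
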